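\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\git}{/\!\!/}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\pH}{{}^{p}\mathcal{H}}
\newcommand{\pD}{{}^{p}D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\IC}{IC}

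\title[GV invariants without the decomposition theorem]
{Wall-crossing of Gopakumar-Vafa invariants without the decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Toda's theorem that the
generalized Gopakumar-Vafa invariants of a Calabi-Yau 3-fold do not
depend on the twisted stability condition. The proof uses neither the
decomposition theorem nor cohomological integrality. Their role is
taken by a dimension count for block triangular matrices and the cup
product in the cohomology of a projective space.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Let $X$ be a smooth projective 3-fold over $\CC$ with $K_X=0$.
Maulik and Toda~\cite{MT} defined Gopakumar-Vafa (GV) invariants of $X$
by means of vanishing cycles on moduli spaces of one dimensional stable
sheaves with Euler characteristic one. Toda~\cite{Tod} extended the
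definition to any Euler characteristic $m$ and any element
$\sigma=B+i\omega$ of the complexified ample cone $A(X)_{\CC}$.

Fix $v=(\beta,m)$, where $\beta$ is a curve class. Let $\mM_X(\beta)$
be the stack of pure one dimensional sheaves of class $\beta$, and
$\mM_{\sigma}\subset \mM_X(\beta)$ the open substack of
$\sigma$-semistable sheaves with Euler characteristic $m$. It maps to
its coarse moduli space and, after taking reduced parts, to the Chow
variety:
\begin{align*}
\mM_{\sigma}\stackrel{p_{\sigma}}{\longrightarrow}M_{\sigma}
\stackrel{\pi_{\sigma}}{\longrightarrow}\Chow_X(\beta).
\end{align*}
One says that $\mM_X(\beta)$ is \textit{CY at}
$\gamma\in\Chow_X(\beta)$ if its virtual canonical line bundle is
trivial over an analytic open neighborhood $U$ of $\gamma$.
A trivialization gives a \textit{CY orientation}, and hence a perverse
sheaf of vanishing cycles $\phi_{\mM_{\sigma}}$ on $\mM_{\sigma}|_U$
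(see Section~\ref{sec:GV}). Toda's invariant is defined by
\begin{align*}
\phi_{M_{\sigma}}&:=\pH^1(\dR p_{\sigma\ast}\phi_{\mM_{\sigma}}),\\
\Phi_{\sigma}(\gamma,m)&:=\sum_{i\in\ZZ}
\chi(\pH^i(\dR\pi_{\sigma\ast}\phi_{M_{\sigma}})|_{\gamma})\,y^i.
\end{align*}

The main theorem of~\cite{Tod} says that $\Phi_{\sigma}(\gamma,m)$ does
not depend on $\sigma$. The proof there describes $\mM_{\sigma}$
locally by a quiver with a convergent super-potential, obtained
in~\cite{Todstack} from an $A_{\infty}$-structure. It then applies the
integrality and wall-crossing theorems of Davison-Meinhardt~\cite{DM}
and the virtual smallness theorem of Meinhardt-Reineke~\cite{MR}.

The work closest to ours is due to Bu, Davison, Ib\'a\~nez N\'u\~nez,
Kinjo and P\u{a}durariu~\cite[Section~7.3]{BDIKP}. They obtain a
wall-crossing formula for a much larger class of stacks, from a
smallness theorem for good moduli morphisms together with Kinjo's
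decomposition theorem~\cite{Kinjo} for such morphisms. Both approaches
thus rest on the decomposition theorem of~\cite{BBD} or its Hodge
theoretic version. For the product of a symplectic surface and a line,
a different proof is given in~\cite{DHKSV}.

\subsection{Results}
We give a new proof of the following statement, whose last sentence
is~\cite[Theorem~1.3]{Tod}.

\begin{thm}\emph{(Theorem~\ref{thm:main})}\label{intro:thm}
Suppose that $\mM_X(\beta)$ is CY at $\gamma$, and fix a CY orientation
over a neighborhood $U$ of $\gamma$. Then the isomorphism class of the
complex $\dR\pi_{\sigma\ast}\phi_{M_{\sigma}}$ on $U$ is the same for
all $\sigma\in A(X)_{\CC}$. In particular, $\Phi_{\sigma}(\gamma,m)$
does not depend on $\sigma$.
\end{thm}

The main simplification is Lemma~\ref{lem:split}, which removes the
decomposition theorem from the proof. Consider a proper map from a
smooth variety which is a $\PP^r$-bundle over an open set and has small
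fibers over the complement $Z$. The lowest perverse cohomology of the
direct image has no subobject supported on $Z$, and the highest one has
no quotient supported on $Z$. Multiplication by the $r$-th power of a
hyperplane class maps the former to the latter. Its kernel and cokernel
are supported on $Z$, so they vanish. This identifies the lowest
perverse cohomology with an intersection complex and splits it off,
which is all that wall-crossing requires.

The second simplification concerns the bound on the fibers. It is a
form of the virtual smallness theorem of~\cite{MR}, which is proved
there through the Luna stratification and nullcones of local quivers.
We obtain it in Lemma~\ref{lem:dim} by counting pairs of
representations, in the manner of the familiar count for the Steinberg
variety.

The other ideas are not new. Reducing to a symmetric quiver, applying
vanishing cycles and gluing by the restriction morphism is the plan
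of~\cite{Tod}. We approximate stacks by the framed moduli spaces
of~\cite{ER}, as in~\cite[Section~4.1]{DM}. Applying a smallness
estimate to the semistable locus is the idea
of~\cite[Section~7.3]{BDIKP} (see also~\cite{Rei}), and stability is
compared by the method of~\cite{HL,Hei}. We prove what we need of each
of these steps. Apart from the constructions which enter the definition
of $\Phi_{\sigma}(\gamma,m)$, we quote only the formalism of perverse
sheaves and vanishing cycles, classical geometric invariant theory, and
one elementary property of $d$-critical charts. In particular no
weights, Harder-Narasimhan stratifications or $A_{\infty}$-structures
appear.

\subsection{Plan of the paper}
Section~\ref{sec:GV} recalls the objects in Theorem~\ref{intro:thm}.
In Section~\ref{sec:quiver}, we prove the wall-crossing formula for
symmetric quivers. In Section~\ref{sec:proof}, we transfer it to
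sheaves on $X$.

\subsection{Notation and convention}
We work over $\CC$. Complexes of sheaves are taken in the classical
topology with $\QQ$-coefficients. They are bounded below and have
constructible cohomology. We write $D^{\ge a}$ and $\pD^{\ge a}$ for the
standard and perverse t-structures, so that
$D^{\ge a}\subset\pD^{\ge a}$, and $\DD$ for Verdier duality. On a
smooth stack of dimension $d$, the complex $\QQ[d]$ is perverse.
A complex on a closed subspace is identified with its extension by
zero. The symbol $|_U$ denotes the preimage of $U$. We use the fact
that an invariant holomorphic function on the preimage of an analytic
open subset of a GIT quotient descends to that subset~\cite{Nee}.

\section{Generalized GV invariants}\label{sec:GV}
In this section, we recall the moduli spaces and perverse sheaves used
in~\cite{Tod}. We assume that $\beta$ is effective and non-zero, since
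semistability of zero dimensional sheaves does not involve $\sigma$.

\subsection{Twisted semistable sheaves}
For a coherent sheaf $F$ of dimension at most one, let $l(F)$ be its
fundamental one cycle. For $\sigma=B+i\omega$, we set
\begin{align}\label{theta}
\theta_{\sigma}(F):=\chi(F)-
\left(B+\frac{m-B\cdot\beta}{\omega\cdot\beta}\,\omega\right)\cdot l(F).
\end{align}
A sheaf $E$ of class $v$ has $\theta_{\sigma}(E)=0$. It is
\textit{$\sigma$-semistable} if $\theta_{\sigma}(F)\le 0$ for all
subsheaves $F\subset E$. The stack $\mM_{\sigma}$ is a GIT quotient
stack, and $M_{\sigma}$ is the corresponding projective
quotient~\cite[Lemma~7.4]{Todstack}.

\begin{lem}\label{lem:near}
For all $\tau$ in a neighborhood of $\sigma$, we have
$\mM_{\tau}\subset\mM_{\sigma}$, and every sheaf in
$\mM_{\sigma}\setminus\mM_{\tau}$ has a subsheaf $F$ with
$\theta_{\sigma}(F)=0<\theta_{\tau}(F)$.
\end{lem}
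\begin{proof}
Let $F$ run over the subsheaves of sheaves of class $v$. The effective
cycles $l(F)$ have bounded degree, so they lie in finitely many
numerical classes. Hence the non-zero values of $\theta_{\sigma}(F)$
are bounded away from zero, and $\theta_{\tau}(F)-\theta_{\sigma}(F)$
tends to zero uniformly as $\tau\to\sigma$. So for $\tau$ near
$\sigma$, the number $\theta_{\tau}(F)$ has the sign of
$\theta_{\sigma}(F)$ whenever the latter is non-zero. Both claims
follow.
\end{proof}

\subsection{Perverse sheaves of vanishing cycles}
Let $(S,s)$ be a $d$-critical scheme in the sense of~\cite{Joy}. For a
closed embedding of $S$ into a smooth scheme $Y$ with ideal $I$, the
structure $s$ is given by a section of $\oO_Y/I^2$. A \textit{chart} is
such an embedding together with a function $f$ on $Y$ such that
$s=f+I^2$ and $S=\{df=0\}$. The function $f$ vanishes on
$S^{\rm red}$, and the virtual canonical line bundle is naturally
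identified with $K_Y^{\otimes2}|_{S^{\rm red}}$. We will use the
following property.

\begin{prop}\emph{(\cite[Proposition~2.7]{Joy})}\label{prop:joyce}
Suppose that $\dim Y=\dim T_xS$ for a point $x\in S$. Then any function
$f$ with $s=f+I^2$ gives a chart in a Zariski neighborhood of $x$.
\end{prop}

By~\cite{BBBJ}, the stack $\mM_X(\beta)$ is $d$-critical. So every
scheme $S$ which is smooth over it is $d$-critical. Its virtual
canonical line bundle is the pull-back of the virtual canonical line
bundle $K^{\rm vir}$ of $\mM_X(\beta)$, tensored with
$(\det\Omega_{S/\mM_X(\beta)})^{\otimes2}$. An \textit{orientation} is
a square root of $K^{\rm vir}$, and it induces a square root on $S$.

\begin{thm}\emph{(\cite[Theorem~6.9]{BBDJS}, \cite[Section~4]{BBBJ})}
\label{thm:glue}
An oriented algebraic or analytic $d$-critical stack $\mM$ carries a
perverse sheaf $\phi_{\mM}$, compatible with restriction to open
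substacks, with the following property. If $S\to\mM$ is smooth of
relative dimension $c$ and $(Y,f)$ is a chart for $S$, then the
pull-back of $\phi_{\mM}$ to $S$ is
$\phi_f(\QQ_Y[\dim Y-c])\otimes\lL$. Here $\lL$ is the rank one local
system associated with the double cover of local isomorphisms between
the induced square root and $K_Y|_{S^{\rm red}}$.
\end{thm}

\subsection{CY orientations}
A \textit{CY orientation} is an orientation whose underlying line
bundle is trivial. It is given by a nowhere vanishing section of
$K^{\rm vir}$, and two sections give isomorphic orientations if their
ratio has a square root. The next lemma shows that
$\Phi_{\sigma}(\gamma,m)$ does not depend on this choice.

\begin{lem}\label{lem:orient}
Any two CY orientations of $\mM_{\sigma}|_U$ become isomorphic after
shrinking $U$ around $\gamma$.
\end{lem}
\begin{proof}
Their ratio descends to a holomorphic unit $u$ on
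$M_{\sigma}^{\rm red}|_U$. It takes finitely many values on the compact
fiber $\pi_{\sigma}^{-1}(\gamma)$, so some ray from the origin in $\CC$
misses these values. As $\pi_{\sigma}$ is proper, $u$ misses this ray
after shrinking $U$. Then it has a square root.
\end{proof}

\section{Wall-crossing formula for symmetric quivers}\label{sec:quiver}
In this section, we prove the local case of Theorem~\ref{intro:thm}.
We first put the statement in a form which glues. Consider a
commutative diagram
\begin{align}\label{dia}
\vcenter{\xymatrix{
\mM^{+}\ar[r]^-{j}\ar[d]_-{p^{+}} & \mM\ar[d]^-{p}\\
M^{+}\ar[r]_-{q} & M
}}
\end{align}
where $j$ is an open immersion of stacks and $p$, $p^{+}$ are the maps
to their coarse moduli spaces. For a perverse sheaf $P$ on $\mM$, we set
\begin{align*}
C:=\dR p_{\ast}P[1],\quad C^{+}:=\dR p^{+}_{\ast}j^{\ast}P[1].
\end{align*}

\begin{defi}\label{def:trivial}
We say that $P$ has trivial wall-crossing if $C^{+}\in\pD^{\ge0}$, the
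complex $\dR q_{\ast}\pH^0(C^{+})$ is perverse, and the restriction and
truncation morphisms
\begin{align}\label{zigzag}
C\longrightarrow\dR q_{\ast}C^{+}\longleftarrow\dR q_{\ast}\pH^0(C^{+})
\end{align}
induce isomorphisms on $\pH^0$.
\end{defi}

This condition can be checked analytic locally on $M$. It yields an
isomorphism
\begin{align}\label{wcf}
\pH^1(\dR p_{\ast}P)\cong\dR q_{\ast}\pH^1(\dR p^{+}_{\ast}j^{\ast}P).
\end{align}

\subsection{A splitting lemma}
The following lemma is our substitute for the decomposition theorem.
The use of a cup product to split a direct image goes back to
Deligne~\cite{Del}. Here the Lefschetz property is assumed only over an
open set, which may be empty.

\begin{lem}\label{lem:split}
Let $h\colon W\to N$ be a proper morphism of varieties, with $W$ smooth
of pure dimension $e$. Let $\iota\colon Z\hookrightarrow N$ be a closed
subset with complement $N^{\circ}$. Suppose that for some $r\ge0$ the
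following conditions hold.
\begin{enumerate}
\item Over $N^{\circ}$ the map $h$ is smooth with fibers $\PP^r$, and
there is $\eta\in H^2(W,\QQ)$ such that $\eta^r$ is non-zero on each of
these fibers.
\item We have $\dim(h^{-1}(Z)\times_Zh^{-1}(Z))<e+r$.
\end{enumerate}
Then $A:=\dR h_{\ast}\QQ[e-r]$ lies in $\pD^{\ge0}$. Moreover
$\pH^0(A)$ is the intermediate extension of $\QQ_{N^{\circ}}[e-r]$, and
is a direct summand of $A$.
\end{lem}
\begin{proof}
We have $\DD A=A[2r]$. The stalk of $\mathcal{H}^k(\DD A)$ at $z$ is
$H^{k+e+r}(h^{-1}(z))$, which vanishes unless
$2\dim h^{-1}(z)\ge k+e+r$. By (ii), the set of $z\in Z$ where it does
not vanish has dimension less than $-k$. This means that
$\iota^{\ast}\DD A\in\pD^{\le-1}$. Together with (i), it gives
$\DD A\in\pD^{\le0}$. For any perverse sheaf $P$ on $Z$, we then have
\begin{align*}
\Hom(\pH^0(\DD A),\iota_{\ast}P)=\Hom(\iota^{\ast}\DD A,P)=0.
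\end{align*}
So $\pH^0(\DD A)$ has no non-zero quotient supported on $Z$. Dually
$A\in\pD^{\ge0}$, and $\pH^0(A)$ has no non-zero subobject supported on
$Z$. Now consider the composition
\begin{align*}
\pH^0(A)\longrightarrow A\stackrel{\eta^r}{\longrightarrow}
A[2r]=\DD A\longrightarrow\pH^0(\DD A).
\end{align*}
Over $N^{\circ}$ it is fiberwise the isomorphism
$\eta^r\colon H^0(\PP^r)\to H^{2r}(\PP^r)$. Its kernel and cokernel are
therefore supported on $Z$, so both are zero. Thus $\pH^0(A)\to A$ has
a left inverse, and $\pH^0(A)$ has neither subobjects nor quotients
supported on $Z$. The last property characterizes the intermediate
extension.
\end{proof}

\subsection{Representations of quivers}
Let $Q$ be a \textit{symmetric} quiver, i.e.~for any vertices $i,i'$
there are as many arrows from $i$ to $i'$ as from $i'$ to $i$. Let
$V=\bigoplus_iV_i\neq0$ be a finite dimensional vector space graded by
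the vertices. We set
\begin{align*}
R:=\bigoplus_{i\to i'}\Hom(V_i,V_{i'}),\quad
G:=\prod_i\GL(V_i),\quad d:=\dim R-\dim G.
\end{align*}

\begin{lem}\label{lem:dim}
The set of pairs $(x,x')\in R\times R$ of non-simple representations
with isomorphic semisimplifications has dimension at most
$\dim R+\dim G-2$.
\end{lem}
\begin{proof}
Split a Jordan-H\"older filtration of $x$ to obtain a graded
decomposition $V=V^1\oplus\cdots\oplus V^k$ with $k\ge2$, for which $x$
is block triangular. After moving $x'$ by $G$, it has the same diagonal
blocks as $x$, and is block triangular for some second ordering of the
summands. Let $\Lambda\subset R\times R$ be the linear space of all
pairs of this shape. Up to the action of $G\times G$, only finitely
many $\Lambda$ occur.

As $Q$ is symmetric, the $(a,b)$ and $(b,a)$ blocks of $R$ have equal
dimension. So each ordering allows exactly half of the off-diagonal
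entries, and $\dim\Lambda=\dim R$. Let $H\subset G\times G$ consist of
the pairs which are block triangular for the respective orderings, and
whose $a$-th diagonal blocks agree up to a scalar for each $a$. Then
$H$ preserves $\Lambda$, and the same count gives $\dim H=\dim G+k$.
Hence
\begin{align*}
\dim(G\times G)\cdot\Lambda\le2\dim G-\dim H+\dim\Lambda
=\dim R+\dim G-k,
\end{align*}
and the lemma follows.
\end{proof}

Let $\theta$ be a real linear form on dimension vectors with
$\theta(V)=0$. A representation is \textit{$\theta$-semistable} if
$\theta(V')\le0$ for all its subrepresentations $V'$. This depends only
on the signs of $\theta$ at finitely many integral vectors, so the open
set $R^{\theta}\subset R$ of semistable points can also be defined by
an integral form. By King~\cite{King}, for any quiver $R^{\theta}$ has
a good quotient which is projective over $R\git G$. The points of
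$R\git G$ are the semisimple representations, and over the stable locus
the quotient map is a principal $G/\CC^{\ast}$-bundle. We obtain the
following instance of (\ref{dia}):
\begin{align}\label{dia:Q}
\vcenter{\xymatrix{
\nN^{\theta}:=[R^{\theta}/G]\ar[r]^-{j}\ar[d]_-{p^{+}}
 & \nN:=[R/G]\ar[d]^-{p}\\
N^{\theta}:=R^{\theta}\git G\ar[r]_-{q} & N:=R\git G.
}}
\end{align}
Let $N^{\circ}\subset N$ be the open set of simple representations.
These are $\theta$-stable, so $j$ and $q$ are isomorphisms over
$N^{\circ}$. We also regard $N^{\circ}$ as an open subset of
$N^{\theta}$. For $\theta=0$ the two columns of (\ref{dia:Q}) coincide.

\subsection{Framed representations}
For $n\ge1$, we say that $(x,w)\in R^{\theta}\times V^{\oplus n}$ is
\textit{stable} if $\theta(V')<0$ for each subrepresentation
$V'\subsetneq V$ of $x$ containing the $n$ vectors of $w$. Let $W_n$ be
the quotient of the set of stable pairs by $G$. Let
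$\rho\colon W_n\to\nN^{\theta}$ be the map forgetting $w$, and set
$h:=p^{+}\circ\rho$.

\begin{lem}\label{lem:frame}
We have the following.
\begin{enumerate}
\item $W_n$ is a smooth variety of dimension $e:=d+n\dim V$, the map
$\rho$ is smooth, and $h$ is proper. Over $N^{\circ}$ the map $h$ is a
$\PP^r$-bundle, where $r:=n\dim V-1$.
\item Let $\Delta\subset N$ be an analytic open subset, $P$ a perverse
sheaf on $\nN^{\theta}|_{\Delta}$, and $a\in\ZZ$. For $n\gg0$, the cone
of $\dR p^{+}_{\ast}P\to\dR h_{\ast}\rho^{\ast}P$ lies in $D^{\ge a}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Add to $Q$ a vertex carrying $\CC$, with $n$ arrows from it to each
old vertex. Points of $R\times V^{\oplus n}$ are representations of the
new quiver. We write a subrepresentation as $(V',\epsilon)$, where
$\epsilon\in\{0,1\}$ is its dimension at the new vertex. Take $\theta$
integral and an integer $c>\dim V$. The linear form
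\begin{align*}
c\,\theta(V')+\epsilon\dim V-\dim V'
\end{align*}
vanishes on $(V,1)$, but on no proper non-zero subrepresentation. It is
negative on all of the latter exactly when $x\in R^{\theta}$ and
$(x,w)$ is stable. So by King's theorem $W_n$ is a smooth variety,
projective over $(R\times V^{\oplus n})\git G$. This quotient is $N$,
because the scalars in $G$ act trivially on $R$ and with weight one on
$V$. Hence $q\circ h$ is proper, and so is $h$. The map $\rho$ is the
restriction of a vector bundle projection to an open subset. For simple
$x$ stability means $w\ne0$, which gives the last claim.

(ii) Pulling back to a vector bundle does not change the direct image.
Let $\widetilde{P}$ be the pull-back of $P$ to
$R^{\theta}|_{\Delta}\times V^{\oplus n}$, and $\iota$ the inclusion of
the set $\Sigma$ of non-stable pairs. As direct images are left
t-exact, it suffices to show that $\iota^{!}\widetilde{P}$ lies in
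arbitrarily high degrees for $n\gg0$. A pair is stable if $w$ spans
$V$, so $n\dim V-\dim\Sigma$ tends to infinity with $n$. The complex
$\DD\widetilde{P}$ lies in degrees at most $b-2n\dim V$, with $b$
independent of $n$. Hence
$\iota^{!}\widetilde{P}=\DD\iota^{\ast}\DD\widetilde{P}$ lies in degrees
at least $2(n\dim V-\dim\Sigma)-b$.
\end{proof}

\subsection{Wall-crossing formula for constant sheaves}
We now combine the three lemmas.

\begin{prop}\label{prop:const}
In the diagram (\ref{dia:Q}), the perverse sheaf $P=\QQ_{\nN}[d]$ has
trivial wall-crossing.
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:split} to both $h\colon W_n\to N^{\theta}$ and
$q\circ h\colon W_n\to N$, with the open set $N^{\circ}$. Note that
$e-r=d+1$. For $\eta$ we take the first Chern class of the line bundle
associated with $\det V_i$, for some $V_i\ne0$. It has degree
$\pm\dim V_i$ on the fibers $\PP^r$. By Lemma~\ref{lem:dim}, the fiber
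product in condition (ii) for $q\circ h$ has dimension at most
\begin{align*}
(\dim R+\dim G-2)+2n\dim V-2\dim G=e+r-1.
\end{align*}
The fiber product for $h$ is contained in it, so the lemma applies in
both cases.

Let $\IC^{\theta}$ and $\IC$ be the intermediate extensions of
$\QQ_{N^{\circ}}[d+1]$ to $N^{\theta}$ and $N$. They are zero if
$N^{\circ}$ is empty. Taking $n\gg0$ and using
Lemma~\ref{lem:frame}~(ii), we see that $C^{+}\in\pD^{\ge0}$ and
\begin{align*}
\pH^0(C^{+})\cong\IC^{\theta},\quad\pH^0(\dR q_{\ast}C^{+})\cong\IC.
\end{align*}
The case $\theta=0$ gives $\pH^0(C)\cong\IC$.

Since $\IC^{\theta}$ is a direct summand of $\dR h_{\ast}\QQ[d+1]$, the
complex $\dR q_{\ast}\IC^{\theta}$ is a direct summand of
$\dR(q\circ h)_{\ast}\QQ[d+1]$. So it lies in $\pD^{\ge0}$. It is self
dual because $q$ is proper, hence it is perverse. Taking $\pH^0$ shows
that it is a direct summand of $\IC$, so it too is an intermediate
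extension from $N^{\circ}$. Thus on $\pH^0$ the arrows in
(\ref{zigzag}) are morphisms between intermediate extensions from
$N^{\circ}$. They are isomorphisms over $N^{\circ}$, hence everywhere.
\end{proof}

\subsection{Wall-crossing formula for vanishing cycles}
Let $f$ be a holomorphic function on an analytic open subset
$\Delta\subset N$. On any space or stack over $\Delta$, we have the
vanishing cycle functor
\begin{align*}
\phi_f(-)=\dR\Gamma_{\{\mathrm{Re}f\ge0\}}(-)|_{\{f=0\}}.
\end{align*}
It is exact for the perverse t-structure, preserves $D^{\ge a}$, and
commutes with smooth pull-back (see~\cite[Sections~8.6, 10.3]{KS}). For
a morphism $g$ over $\Delta$, there is a base change morphism
\begin{align}\label{bc}
\phi_f\,\dR g_{\ast}\longrightarrow\dR g_{\ast}\phi_f,
\end{align}
which is an isomorphism if $g$ is proper. It is compatible with
composition, and with pull-back along smooth morphisms to the source
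of $g$.

\begin{prop}\label{prop:van}
In the diagram (\ref{dia:Q}) restricted to $\Delta$, the perverse sheaf
$\phi_f(\QQ_{\nN}[d])$ has trivial wall-crossing.
\end{prop}
\begin{proof}
We have the commutative diagram
\begin{align*}
\xymatrix{
\phi_f\,\dR p^{+}_{\ast}\QQ[d]\ar[r]\ar[d]
 & \phi_f\,\dR h_{\ast}\QQ[d]\ar[d]\\
\dR p^{+}_{\ast}\phi_f\QQ[d]\ar[r]
 & \dR h_{\ast}\rho^{\ast}\phi_f\QQ[d].
}
\end{align*}
The right arrow is an isomorphism, as $h$ is proper and $\rho$ is
smooth. By Lemma~\ref{lem:frame}~(ii), the horizontal arrows are
isomorphisms on cohomology in any given degree for $n\gg0$. So the left
arrow is an isomorphism. The case $\theta=0$ gives the same statement
for $p$. Since $q$ is proper and $\phi_f$ commutes with perverse
truncation, the morphisms (\ref{bc}) identify the diagram
(\ref{zigzag}) for $\phi_f\QQ[d]$ with the image under $\phi_f$ of the
diagram (\ref{zigzag}) for $\QQ[d]$. The claim follows from
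Proposition~\ref{prop:const} and the exactness of $\phi_f$.
\end{proof}

\section{Wall-crossing formula for GV invariants}\label{sec:proof}
In this section, we deduce Theorem~\ref{intro:thm} from
Proposition~\ref{prop:van}. We fix a CY orientation of
$\mM_X(\beta)|_U$, and use its restrictions for all stability
conditions. For $\sigma$ and $\tau$ as in Lemma~\ref{lem:near}, we have
the diagram
\begin{align}\label{dia:X}
\vcenter{\xymatrix{
\mM_{\tau}\ar[r]^-{j}\ar[d]_-{p_{\tau}}
 & \mM_{\sigma}\ar[d]^-{p_{\sigma}}\\
M_{\tau}\ar[r]_-{q} & M_{\sigma},
}}
\end{align}
and $j^{\ast}\phi_{\mM_{\sigma}}=\phi_{\mM_{\tau}}$ over $U$.

\subsection{Local models}
Let a reductive group $G$ act on an affine scheme with a fixed point
$0$. By \textit{shrinking} we mean inverting an invariant function
which does not vanish at $0$. Every invariant Zariski neighborhood of
$0$ contains an open set obtained in this way. We use Luna's slice
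theorem and fundamental lemma in the following form.

\begin{thm}\emph{(\cite{Luna})}\label{thm:luna}
\begin{enumerate}
\item Let $\mM$ be a GIT quotient stack with quotient $M$, and $E$ a
closed point of $\mM$ with stabilizer $G$. There are an affine
$G$-scheme $S$ of finite type with a fixed point $0$, an \'etale map
$S\git G\to M$, and an isomorphism $[S/G]\cong\mM\times_M(S\git G)$
under which $0$ lies over $E$.
\item Let $Y\to R$ be an \'etale equivariant map of smooth affine
$G$-varieties. After shrinking $Y$ around a given fixed point,
$Y\git G\to R\git G$ is \'etale and $Y=R\times_{R\git G}(Y\git G)$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:local}
Every point of $M_{\sigma}|_U$ has an analytic open neighborhood $T$
with the following property. For some $Q$, $V$, $\theta$, $\Delta$ and
$f$ as in Section~\ref{sec:quiver}, the diagram (\ref{dia:X}) over $T$
admits a closed embedding into the diagram (\ref{dia:Q}) over $\Delta$,
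under which $\mM_{\tau}|_T$ is the preimage of $\nN^{\theta}$ and
$\phi_{\mM_{\sigma}}\cong\phi_f(\QQ_{\nN}[d])$.
\end{prop}
\begin{proof}
\textit{Step 1: the quiver.}
The point corresponds to a sheaf $E=\bigoplus_iV_i\otimes E_i$, where
the $E_i$ are mutually non-isomorphic $\sigma$-stable sheaves of the
same slope. Let $Q$ have $\dim\Ext^1(E_i,E_{i'})$ arrows from $i$ to
$i'$. Then $G=\Aut(E)$ and $R=\Ext^1(E,E)$. For $i\ne i'$ there are no
non-zero maps between $E_i$ and $E_{i'}$. So Serre duality and the
Riemann-Roch theorem give
\begin{align*}
\dim\Ext^1(E_{i'},E_i)-\dim\Ext^1(E_i,E_{i'})=\chi(E_i,E_{i'})=0,
\end{align*}
and $Q$ is symmetric. We set
$\theta(V'):=\sum_i\theta_{\tau}(E_i)\dim V'_i$, so that $\theta(V)=0$.

\textit{Step 2: the chart.}
Take $S$ as in Theorem~\ref{thm:luna}~(i) for $E\in\mM_{\sigma}$. Since
$0$ is a fixed point, $T_0S=\Ext^1(E,E)=R$. Choose an equivariant
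closed embedding of $S$ into a representation of $G$, sending $0$ to
the origin. By reductivity this representation is $R\oplus R'$ with
$R=T_0S$. Taking linear terms maps the ideal of $S$ onto $(R')^{\vee}$.
An equivariant splitting of this surjection gives a map
$R\oplus R'\to R'$ which vanishes on $S$, and whose derivative at $0$
is the projection. Let $Y\supset S$ be its zero locus. The projection
$\kappa\colon Y\to R$ is \'etale at $0$. After shrinking, it is \'etale
and satisfies the conclusion of Theorem~\ref{thm:luna}~(ii).

Let $I$ be the ideal of $S$ in $Y$. The $d$-critical structure of $S$
comes from $\mM_{\sigma}$, so it is a $G$-invariant element of
$\oO(Y)/I^2$. As in~\cite[Section~5.2]{Tod}, we lift it by reductivity
to a function $f\in\oO(Y)^G$. The locus where the ideals $I$ and $(df)$
agree is open and invariant, and it contains $0$ by
Proposition~\ref{prop:joyce}. So after shrinking, $(Y,f)$ is a chart
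for $S$.

\textit{Step 3: stability.}
Let $E_x$ be the sheaf corresponding to $x\in S$. We claim that, after
shrinking, $E_x$ is $\tau$-semistable if and only if
$\kappa(x)\in R^{\theta}$.

For a line bundle $L$ on $X$, the lines $\det\dR\Gamma(E_x\otimes L)$
form an equivariant line bundle on $S$. The group $G$ acts on its fiber
at $0$ by the character $\prod_i(\det V_i)^{\chi(E_i\otimes L)}$.
A generator of this fiber lifts to a semi-invariant section, which
vanishes nowhere after shrinking. Then the whole line bundle is given
by this character. By (\ref{theta}) and the Riemann-Roch theorem,
$\theta_{\tau}$ is a real linear combination of finitely many functions
$\chi(-\otimes L)$. We shrink in this way for each of these $L$.

Let $\lambda\colon\CC^{\ast}\to G$ be a cocharacter such that
$x_0=\lim_{z\to0}\lambda(z)x$ exists in $S$. Let $V^a\subset V$ be its
weight spaces, so that each $V^{\ge a}$ is a subrepresentation of
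$\kappa(x)$. By the Rees construction, the equivariant family
$E_{\lambda(z)x}$ over $\mathbb{A}^1$ corresponds to a finite
decreasing filtration $F^{\bullet}$ of $E_x$, where $F^a/F^{a+1}$ is
the weight $a$ part of $E_{x_0}$. Computing the $\lambda$-weights of
the above line bundles at $x_0$ in two ways gives
$\sum_aa\,\theta_{\tau}(F^a/F^{a+1})=\sum_aa\,\theta(V^a)$. Since
$\theta_{\tau}(E_x)=\theta(V)=0$, summation by parts turns this into an
identity of finite sums
\begin{align}\label{weight}
\sum_a\theta_{\tau}(F^a)=\sum_a\theta(V^{\ge a}).
\end{align}

Suppose that $\kappa(x)$ has a subrepresentation $V'$ with
$\theta(V')>0$. Let $\lambda$ have weight one on $V'$ and weight zero
on a graded complement. Then $\lambda(z)\kappa(x)$ has a limit in $R$.
As $\kappa$ is a closed embedding on each fiber of $S\to S\git G$, the
limit $x_0$ exists. By (\ref{weight}) some $\theta_{\tau}(F^a)$ is
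positive, so $E_x$ is not $\tau$-semistable.

Conversely, suppose that $E_x$ is not $\tau$-semistable, and take
$F\subset E_x$ as in Lemma~\ref{lem:near}. Then $F\oplus E_x/F$ is
$\sigma$-semistable, so the Rees construction for $F\subset E_x$ gives
a map $[\mathbb{A}^1/\CC^{\ast}]\to\mM_{\sigma}$. Its composition with
$p_{\sigma}$ is constant, so it lifts to $[S/G]$ with $1\mapsto x$.
Every $\CC^{\ast}$-equivariant vector bundle on $\mathbb{A}^1$ has a
homogeneous basis, so the lift has the form $z\mapsto\lambda(z)x$ for a
cocharacter $\lambda$. The left hand side of (\ref{weight}) is then
$\theta_{\tau}(F)>0$. So some $\theta(V^{\ge a})$ is positive, and the
claim is proved.

\textit{Step 4: the embedding.}
By Step~3, the preimage of $\mM_{\tau}$ in $S$ is
$S^{\theta}:=S\cap\kappa^{-1}(R^{\theta})$. Good quotients commute with
\'etale base change and preserve closed embeddings. So we have closed
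embeddings $S\git G\subset Y\git G$ and
\begin{align*}
M_{\tau}\times_{M_{\sigma}}(S\git G)=S^{\theta}\git G
\ \subset\ N^{\theta}\times_N(Y\git G).
\end{align*}
Let $\Delta$ be a small analytic open neighborhood of the image of $0$
in $Y\git G$, and set $T:=\Delta\cap(S\git G)$. The \'etale maps to $N$
and $M_{\sigma}$ identify them with open subsets of $N$ and
$M_{\sigma}|_U$. This gives the embedding of diagrams, and $f$ is a
function on $\Delta$.

\textit{Step 5: the perverse sheaves.}
The line bundle $\det\Omega_{S/\mM_{\sigma}}$ is given by the
determinant of the coadjoint representation, so it is equivariantly
trivial. Hence the CY orientation induces on $S|_T$ the orientation
given by a nowhere vanishing invariant section of
$K_Y^{\otimes2}|_{S^{\rm red}}$. As $Q$ is symmetric, we have
$R\cong R^{\vee}$, so the square of a constant volume form
$\mathrm{vol}$ on $R$ is invariant. The section is therefore
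$u\cdot\kappa^{\ast}\mathrm{vol}^{\otimes2}$ for an invariant
holomorphic unit $u$. This unit descends to $T^{\rm red}$, and has a
square root if $\Delta$ is small enough. Then the local system $\lL$ in
Theorem~\ref{thm:glue} is trivial, so $\phi_{\mM_{\sigma}}$ and
$\phi_f(\QQ_{\nN}[d])$ have isomorphic pull-backs to $R|_{\Delta}$.
Since $G$ is connected, this pull-back is fully faithful on perverse
sheaves~\cite[Proposition~4.2.5]{BBD}, and the proposition follows.
\end{proof}

\subsection{Independence of stability conditions}
We can now prove the main result.

\begin{thm}\label{thm:main}
Suppose that $\mM_X(\beta)$ is CY at $\gamma$, and fix a CY orientation
over $U$. For $\tau$ sufficiently close to $\sigma$, we have
\begin{align*}
\phi_{M_{\sigma}}\cong\dR q_{\ast}\phi_{M_{\tau}}
\end{align*}
on $M_{\sigma}|_U$. The isomorphism class of
$\dR\pi_{\sigma\ast}\phi_{M_{\sigma}}$ and the Laurent polynomial
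$\Phi_{\sigma}(\gamma,m)$ are the same for all $\sigma\in A(X)_{\CC}$.
\end{thm}
\begin{proof}
Push-forward by a closed embedding is fully faithful and exact for the
perverse t-structure. So by Propositions~\ref{prop:van}
and~\ref{prop:local}, the perverse sheaf $\phi_{\mM_{\sigma}}$ has
trivial wall-crossing in (\ref{dia:X}) near each point of
$M_{\sigma}|_U$. It therefore has trivial wall-crossing over
$M_{\sigma}|_U$, and the first claim is (\ref{wcf}).

Since $\pi_{\tau}=\pi_{\sigma}\circ q$, the isomorphism class of
$\dR\pi_{\sigma\ast}\phi_{M_{\sigma}}$ is a locally constant function
of $\sigma$. It is constant because $A(X)_{\CC}$ is connected. By
Lemma~\ref{lem:orient}, each $\Phi_{\sigma}(\gamma,m)$ can be computed
with the orientation we have fixed, so it is constant as well.
\end{proof}

\begin{rmk}
The coefficient field entered only through the choice of $\eta$ in
Proposition~\ref{prop:const}, which requires some $\dim V_i$ to be
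invertible. In Step~1 above, $v$ is the sum of the classes of the $E_i$
with multiplicities $\dim V_i$. So Theorem~\ref{thm:main} also holds,
with the same proof, for coefficients in any field whose characteristic
does not divide the class $v$. In positive characteristic the
decomposition theorem is not available.
\end{rmk}

\end{document}
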